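\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\px}{px}
\DeclareMathOperator{\Ho}{H}
\newcommand{\TExt}{\widehat{\operatorname{Ext}}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\m}{\mathfrak{m}}
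\newcommand{\cA}{\mathscr{A}}
\newcommand{\cP}{\mathscr{P}}

\begin{document}

\title{Symmetric growth in acyclic complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the two ends of a minimal acyclic complex of finitely generated free modules over a commutative Noetherian local ring. We show that if both ends grow subexponentially, then they grow polynomially, with the same degree and, on average, the same leading coefficient. The same symmetry holds between the Betti numbers and the Bass numbers of a module. Over Artin algebras it fails completely: every pair of degrees occurs for some totally acyclic complex over a symmetric algebra.
\end{abstract}

\maketitle

\section{Introduction}

A totally acyclic complex has two ends: one resolves a module, and the other is dual to a resolution of the dual module. Bergh, Jorgensen and Oppermann showed in \cite{BJO} that discarding the second end embeds the homotopy category of such complexes in the singularity category. They used the quotient to detect Gorenstein rings, and the complexes with polynomial growth at both ends to detect complete intersections. Since one end determines the complex up to homotopy, it is natural to ask how the growth of the two ends is related.

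Over a complete intersection they grow with the same degree, by a theorem of Avramov and Buchweitz (cf.\ \cite[Theorem 5.6]{AvramovBuchweitz}). On the other hand, Jorgensen and \c{S}ega \cite{JorgensenSega} found a totally acyclic complex over a Gorenstein ring with one constant and one exponential end. Bergh and Jorgensen \cite{BerghJorgensen} then asked when the growth is symmetric. They proved that it is when the cohomology of the module and of its dual is finitely generated over a ring of central operators, whose action commutes with dualization. This left open whether two polynomial ends can have different degrees.

In this paper, we show that exponential growth is the only obstruction to symmetry. Let $A$ be any commutative Noetherian local ring, and $T$ a nonzero minimal acyclic complex of finitely generated free $A$-modules, whose ranks grow subexponentially at both ends. Our main result, Theorem \ref{main}, provides an integer $d \ge 1$ and a real number $\gamma>0$ with
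$$\sum_{i=0}^{n} \rank T_i \;\sim\; \gamma n^d \;\sim\; \sum_{i=0}^{n} \rank T_{-i}.$$
Moreover, both $\rank T_n$ and $\rank T_{-n}$ lie between two positive multiples of $n^{d-1}$. No operators on cohomology are assumed, and $T$ need not be totally acyclic. Theorem \ref{bass} establishes the same symmetry between Betti numbers and Bass numbers, and Theorem \ref{defect} gives the consequences for the defect categories of \cite{BJO}.

For graded modules, questions of growth can be approached through zeros of Hilbert series; see \cite{Kimura} for recent work. In Section \ref{density} we construct a substitute over every local ring. It is a function $h_W(t)$ of a positive real variable, attached to a complex $W$ with homology of finite length. Its values for $t<1$ control resolutions, and its values for $t>1$ control coresolutions. The key point, Theorem \ref{order}, is that it vanishes to the same finite order, with the same leading coefficient, on the two sides of $t=1$. The proof uses limits of normalized lengths, as in the theory of rank functions (cf.\ \cite{ChuangLazarev}), and a version of the ghost lemma (cf.\ \cite{ABIM}).

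In the last section we turn to Artin algebras, where the answer is the opposite. Theorem \ref{artin} shows that any two degrees occur as the growth of the two ends of a totally acyclic complex over a symmetric algebra. The question in \cite{BJO} on the dimension of the Gorenstein defect category is not settled here.

\section{Preliminaries}

Until Section \ref{algebras}, we fix a commutative Noetherian local ring $(A,\m,k)$ of embedding dimension $e$ and \emph{codepth} $c=e-\depth A$. Complexes are indexed homologically, $\Sigma$ is the suspension, and unmarked tensor products are over $A$. We write $a_n \sim b_n$ if $a_n/b_n \to 1$, and $a_n \asymp b_n$ if $a_n/b_n$ lies between two positive constants for $n \gg 0$.

A \emph{free complex} is a complex $F$ of finitely generated free $A$-modules. We put
$$\beta_i(F) = \rank F_i, \qquad P_F(t) = \sum_{i \in \mathbb Z} \beta_i(F)t^i \quad (t>0),$$
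and call $F$ \emph{subexponential} if $\limsup_{|i| \to \infty} \beta_i(F)^{1/|i|} \le 1$. The complex $F$ is \emph{minimal} if $\partial F \subseteq \m F$, and a chain map $f \colon F \to G$ of free complexes is \emph{minimal} if $f(F) \subseteq \m G$. We denote by $\cP$ the class of nonzero bounded minimal free complexes. It is closed under tensor products and under $(-)^*=\Hom_A(-,A)$.

Brutal truncations are written $F_{<a}$, $F_{\ge a}$, $F_{[a,b]}$ and so on. There is a degreewise split exact sequence
$$0 \to F_{<a} \to F \to F_{\ge a} \to 0,$$
whose connecting morphism is the chain map $F_{\ge a} \to \Sigma F_{<a}$ given by $\partial_a$. This map is minimal when $F$ is.

The \emph{complexity} of a sequence $(b_n)$ of nonnegative integers is the infimum of the integers $d \ge 0$ with $b_n=O(n^{d-1})$. For a finitely generated module $M$, we write $\cx M$ for the complexity of its Betti numbers $\beta_n(M)$, and $\px M$ for that of its Bass numbers $\mu^n(M)=\dim_k \Ext^n_A(k,M)$.

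We shall pass to limits of modules, and therefore allow lengths to be real numbers.

\begin{definition}
A \emph{measured category} is an essentially small $A$-linear abelian category $\cA$, with a function $\lambda$ from its objects to $[0,\infty)$ which is additive on short exact sequences and vanishes only on zero objects.
\end{definition}

The basic example is the category of $A$-modules of finite length. For a complex $Y$ in a measured category, put
$$\lambda_n(Y) = \lambda(\Ho_n(Y)), \qquad L_Y(t) = \sum_{n \in \mathbb Z} \lambda_n(Y)t^n,$$
and put $|Y| = \sum_n \lambda(Y_n)$ if $Y$ is bounded. Given an exact sequence of complexes $0 \to Y' \to Y \to Y'' \to 0$ whose three series converge at $t$, the long exact sequence gives
\begin{equation}\label{les}
|L_Y(t)-L_{Y'}(t)| \le \tau L_{Y''}(t), \qquad |L_Y(t)-L_{Y''}(t)| \le \tau L_{Y'}(t),
\end{equation}
where $\tau = \max \{ t,t^{-1} \}$.

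Since $\cA$ is $A$-linear, we may tensor $Y$ with a free complex $F$. We do so only when one of the two is bounded, or both are bounded below. Then $\Ho_n(F \otimes Y)$ is unchanged when $F$ is replaced by $F_{[a,b]}$ with $a \ll 0 \ll b$, and induction on $b-a$ gives
\begin{equation}\label{convolution}
\lambda_n(F \otimes Y) \le \sum_i \beta_i(F) \lambda_{n-i}(Y).
\end{equation}
In particular, these tensor products preserve quasi-isomorphisms. The following lemma bounds the homology created by a truncation.

\begin{lemma}\label{truncation}
Let $F$ be a free complex, $W$ a bounded complex in $\cA$, and $a \le b$ integers. Then for all $n$,
\begin{align*}
\lambda_n(F_{\ge a} \otimes W) &\le \lambda_n(F \otimes W) + \beta_a(F)\lambda(W_{n-a}),\\
\lambda_n(F_{[a,b]} \otimes W) &\le \lambda_n(F_{\ge a} \otimes W) + \beta_b(F)\lambda(W_{n-b}).
\end{align*}
\end{lemma}

\begin{proof}
In the exact sequence
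$$\Ho_n(F \otimes W) \to \Ho_n(F_{\ge a} \otimes W) \to \Ho_{n-1}(F_{<a} \otimes W),$$
the second map is induced by $\partial_a \otimes W$, so its image is a subquotient of $F_a \otimes W_{n-a}$. In the exact sequence
$$\Ho_{n+1}(F_{>b} \otimes W) \to \Ho_n(F_{[a,b]} \otimes W) \to \Ho_n(F_{\ge a} \otimes W),$$
the first map is induced by $\partial_{b+1} \otimes W$, so its image is a subquotient of $F_b \otimes W_{n-b}$.
\end{proof}

Let $K$ be the Koszul complex on a minimal generating set of $\m$, and $M$ a finitely generated module. For $s \gg 0$, the subcomplex of $M \otimes K$ with terms $\m^{s-i}(M \otimes K_i)$ is acyclic (cf.\ \cite[Lemma 4.1.6]{Avramov}). We fix such an $s$, and denote the quotient by $K(M)$. It is a bounded complex of modules of finite length, and it is not acyclic if $M \neq 0$. For every free complex $F$, the map $F \otimes M \otimes K \to F \otimes K(M)$ is a quasi-isomorphism.

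\begin{definition}
The \emph{index} of a complex $W$ in $\cA$ is the infimum of the integers $p \ge 0$ with the following property: $\Ho(f \otimes W)=0$ whenever $f$ is a composite of $p$ minimal chain maps between bounded free complexes.
\end{definition}

A composite of no maps is an identity, so the index is zero precisely when $W$ is acyclic. The index is invariant under quasi-isomorphisms. If $W$ is bounded, then the property extends to maps between unbounded free complexes, since it can be checked in each degree on a sufficiently long truncation.

\begin{lemma}\label{index}
A bounded complex of $A$-modules of finite length has finite index. The index of $K(A)$ is at most $c+1$.
\end{lemma}

\begin{proof}
Let $0 \to W' \to W \to W'' \to 0$ be exact, with outer terms of index $p'$ and $p''$. A composite $F \to G$ of $p''$ minimal maps sends $\Ho(F \otimes W)$ into the image of $\Ho(G \otimes W')$, and a further $p'$ minimal maps annihilate this image. Hence $W$ has index at most $p'+p''$.

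A module annihilated by $\m$ has index at most one, and the first statement follows. For the second, filter $K(A)$ by its soft truncations. Its homology is annihilated by $\m$, and vanishes outside the degrees $0,\dots,c$ by depth sensitivity.
\end{proof}

\section{Properties of the density}\label{density}

The function we need measures how little homology, per unit of rank, remains after tensoring with a minimal complex.

\begin{definition}
Let $Y$ be a complex in a measured category, and $t>0$ a real number with $L_Y(t)<\infty$. The \emph{density} of $Y$ at $t$ is
$$h_Y(t) \stackrel{\text{def}}{=} \inf_{N \in \cP} \frac{L_{N \otimes Y}(t)}{P_N(t)}.$$
\end{definition}

We have $0 \le h_Y(t) \le L_Y(t)$ and $h_{\Sigma Y}(t)=t\,h_Y(t)$. The density is invariant under quasi-isomorphisms. For a complex of $A$-modules, it depends only on the isomorphism class in the derived category of $A$.

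\begin{lemma}\label{product}
Let $W$ be a bounded complex in $\cA$, and $F$ a minimal free complex with $P_F(t)<\infty$. Then
$$h_{F \otimes W}(t) = P_F(t)h_W(t).$$
\end{lemma}

\begin{proof}
Suppose first that $F \in \cP$, and let $N \in \cP$. Since $N \otimes F \in \cP$, the definition and \eqref{convolution} give
$$P_N(t)P_F(t)h_W(t) \le L_{N \otimes F \otimes W}(t) \le P_F(t)L_{N \otimes W}(t).$$
Divide by $P_N(t)$ and take the infimum. For general $F$, the inequalities \eqref{les} and \eqref{convolution} show that $L_{N \otimes F \otimes W}(t)$ and $L_{N \otimes F_{[-b,b]} \otimes W}(t)$ differ by at most
$$\tau P_N(t) \left( P_{F_{<-b}}(t)+P_{F_{>b}}(t) \right) L_W(t).$$
Therefore $h_{F_{[-b,b]} \otimes W}(t)$ tends to $h_{F \otimes W}(t)$ as $b \to \infty$.
\end{proof}

\begin{lemma}\label{continuity}
Let $W$ be a bounded complex in $\cA$.
\begin{enumerate}
\item[(a)] Suppose that $W$ is concentrated in the degrees $0,\dots,w$. Then for every minimal free complex $F$ and all $a \le b$,
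$$h_W(1) \sum_{i=a}^b \beta_i(F) \le \sum_{n=a}^{b+w} \lambda_n(F \otimes W) + |W| \left( \beta_a(F)+\beta_b(F) \right).$$
\item[(b)] The function $h_W$ is continuous at $t=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The left side is at most $L_{F_{[a,b]} \otimes W}(1)$. Now apply Lemma \ref{truncation}.

(b) Being an infimum of continuous functions, $h_W$ satisfies $\limsup_{t \to 1}h_W(t) \le h_W(1)$. For the other inequality we may shift $W$, so that it is as in (a). Apply (a) to $N \in \cP$ with $b=a+m$, multiply by $t^a$, and sum over all $a \in \mathbb Z$. Dividing by $P_N(t)$ and taking the infimum over $N$, we obtain
$$h_W(1) \sum_{j=0}^m t^{-j} \le h_W(t) \sum_{j=0}^{m+w} t^{-j} + |W|(1+t^{-m}).$$
Consequently,
$$\liminf_{t \to 1} h_W(t) \ge \frac{(m+1)h_W(1)-2|W|}{m+w+1},$$
and we let $m \to \infty$.
\end{proof}

Next, we show that a zero of $h_W$ at $t=1$ can be divided out. Call a sequence $(N_s)_{s \ge 1}$ in $\cP$ \emph{null} for $W$ if
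$$L_{N_s \otimes W}(1)/P_{N_s}(1) \to 0.$$
Such a sequence exists if and only if $h_W(1)=0$. By \eqref{convolution}, if $(N_s)$ is null for $W$ and $(N'_s)$ is null for $W'$, then $(N_s \otimes N'_s)$ is null for both.

Given a sequence $(N_s)$ in $\cP$, put
$$C_s = \bigoplus_{i \in \mathbb Z} \Sigma^i N_s, \qquad r_s = P_{N_s}(1).$$
Then $C_s$ is a minimal free complex, all of its terms have rank $r_s$, and $\Sigma C_s \cong C_s$. Fix a nonprincipal ultrafilter $\mathcal U$ on the positive integers. The sequences $(X_s)$ of objects of $\cA$ for which $\lambda(X_s)/r_s$ is bounded form a Serre subcategory of the product of countably many copies of $\cA$. On this category, the function
$$\lambda \left( (X_s) \right) = \lim_{\mathcal U} \lambda(X_s)/r_s$$
is additive. The Serre quotient by the objects on which it vanishes is a measured category, which we denote by $\cA^+$.

For a bounded below complex $Y$ in $\cA$, let $Y^+$ be the complex in $\cA^+$ given by the sequence $(C_s)_{\ge 0} \otimes Y$. By \eqref{convolution},
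\begin{equation}\label{sums}
\lambda_n(Y^+) \le \sum_{i \le n} \lambda_i(Y).
\end{equation}
The construction preserves quasi-isomorphisms. Moreover, $(F \otimes Y)^+ \cong F \otimes Y^+$ for every bounded below free complex $F$. In what follows, we put
$$\varphi(t) = 1-\min \{ t,t^{-1} \}.$$

\begin{proposition}\label{division}
Let $W$ be a bounded complex in $\cA$ which is not acyclic, and suppose that $(N_s)$ is null for $W$.
\begin{enumerate}
\item[(a)] The homology of $W^+$ is bounded and nonzero.
\item[(b)] For all $t \neq 1$, we have $h_W(t)=\varphi(t)h_{W^+}(t)$.
\item[(c)] If $W$ has finite index $p$, then $W^+$ has index at most $p-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $W^0$ and $W^-$ be the complexes in $\cA^+$ given by $C_s \otimes W$ and $(C_s)_{<0} \otimes W$. For every $n$ we have $\lambda_n(C_s \otimes W)=L_{N_s \otimes W}(1)$, so $W^0$ is acyclic. The minimal connecting maps $\theta_s \colon (C_s)_{\ge 0} \to \Sigma (C_s)_{<0}$ therefore induce a quasi-isomorphism
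$$\theta \colon W^+ \to \Sigma W^-.$$
Since $W^+$ is bounded below and $W^-$ is bounded above, their homology is bounded. The exact sequences
$$0 \to A^{r_s} \to (C_s)_{\ge 0} \to \Sigma \left( (C_s)_{\ge 0} \right) \to 0$$
give $\lambda_n(W) \le 2\lambda_n(W^+)$, so $W^+$ is not acyclic.

(b) Let $t<1$ and $N \in \cP$. By Lemma \ref{product} and \eqref{convolution},
$$\frac{P_N(t)h_W(t)}{1-t} \le \frac{1}{r_s} L_{N \otimes (C_s)_{\ge 0} \otimes W}(t) \le \frac{L_{N \otimes W}(t)}{1-t}.$$
The coefficients of the middle series are at most $L_{N \otimes W}(1)$, and they vanish below a degree which is independent of $s$. Its limit along $\mathcal U$ may therefore be taken termwise, and equals $L_{N \otimes W^+}(t)$. Dividing by $P_N(t)$ and taking the infimum gives $h_{W^+}(t)=h_W(t)/(1-t)$.

For $t>1$, the same argument applies to $(C_s)_{<0}$, and gives $h_{W^-}(t)=h_W(t)/(t-1)$. Since $\theta$ is a quasi-isomorphism, we obtain
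$$h_{W^+}(t) = t\,h_{W^-}(t) = h_W(t)/(1-t^{-1}).$$

(c) Let $f \colon F \to G$ be a composite of $p-1$ minimal maps between bounded free complexes. Then $f \otimes \theta_s$ is a composite of $p$ minimal maps between free complexes, so $\Ho(f \otimes \theta_s \otimes W)=0$ for all $s$. Hence the composite
$$F \otimes W^+ \xrightarrow{f \otimes W^+} G \otimes W^+ \xrightarrow{G \otimes \theta} G \otimes \Sigma W^-$$
vanishes in homology. The second map is a quasi-isomorphism, so $\Ho(f \otimes W^+)=0$.
\end{proof}

We can now prove the main result of this section. The limit in its statement is taken from both sides, and this is the source of the symmetries in the next section.

\begin{theorem}\label{order}
Let $W$ be a bounded complex in a measured category, of finite index $p \ge 1$. Then there are an integer $\delta(W)$ with $0 \le \delta(W) \le p-1$, and a real number $\kappa(W)>0$, such that
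$$\lim_{t \to 1} \frac{h_W(t)}{|1-t|^{\delta(W)}} = \kappa(W).$$
\end{theorem}

\begin{proof}
We use induction on $p$, for all measured categories at once. If $h_W(1)>0$, take $\delta(W)=0$ and use Lemma \ref{continuity}(b). Otherwise, choose a null sequence for $W$. By Proposition \ref{division}, the complex $W^+$ is quasi-isomorphic to a bounded complex $W'$, whose index lies between $1$ and $p-1$. In particular, this case does not occur when $p=1$. We have $h_W(t)=\varphi(t)h_{W'}(t)$ for $t \neq 1$, and $\varphi(t)/|1-t| \to 1$. Thus we may take $\delta(W)=\delta(W')+1$ and $\kappa(W)=\kappa(W')$.
\end{proof}

By Lemma \ref{index}, the numbers $\delta$ and $\kappa$ are defined for every complex of modules of finite length whose homology is bounded and nonzero. They are invariant under suspension, and
\begin{equation}\label{codepth}
\delta(K(A)) \le c.
\end{equation}
They are also invariant under Matlis duality, which we denote by $(-)^\vee$.

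\begin{corollary}\label{duality}
Let $W$ be a complex of modules of finite length, with bounded and nonzero homology. Then $\delta(W^\vee)=\delta(W)$ and $\kappa(W^\vee)=\kappa(W)$.
\end{corollary}

\begin{proof}
For $N \in \cP$ we have $(N \otimes W)^\vee \cong N^* \otimes W^\vee$ and $P_{N^*}(t)=P_N(t^{-1})$. Hence $h_{W^\vee}(t)=h_W(t^{-1})$, and Theorem \ref{order} applies.
\end{proof}

\section{Symmetric growth}

We first express the growth of a single end in terms of $\delta$ and $\kappa$. For this, recall the Tauberian theorem of Hardy, Littlewood and Karamata (cf.\ \cite[XIII.5, Theorem 5]{Feller}): if $b_n \ge 0$, $d \ge 0$, and $(1-t)^d\sum_{n \ge 0} b_nt^n$ tends to $C>0$ as $t \to 1^-$, then $\sum_{i \le n}b_i \sim Cn^d/d!$.

\begin{proposition}\label{oneend}
Let $W$ be a bounded complex of modules of finite length which is not acyclic. Let $F$ be a nonzero subexponential minimal free complex which is bounded on one side, and suppose that $Y=F \otimes W$ has bounded homology. Then $Y$ is not acyclic, the integer $d=\delta(W)-\delta(Y)$ is nonnegative, and
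$$\sum_{|i| \le n} \beta_i(F) \sim \gamma n^d, \qquad \text{where } \gamma = \frac{\kappa(Y)}{d!\,\kappa(W)}.$$
If $d=0$ then $F$ is bounded, and if $d \ge 1$ then $\beta_n(F)+\beta_{-n}(F) \asymp n^{d-1}$.
\end{proposition}

\begin{proof}
Since $Y^\vee \cong F^* \otimes W^\vee$, Corollary \ref{duality} allows us to assume that $F$ is bounded below. Write $\beta_i=\beta_i(F)$. The tensor product of the lowest nonzero homology modules of $F$ and $W$ is a homology module of $Y$, and it is nonzero by Nakayama's lemma. By Lemma \ref{product} and Theorem \ref{order},
$$(1-t)^dP_F(t) = (1-t)^d\,\frac{h_Y(t)}{h_W(t)} \longrightarrow \frac{\kappa(Y)}{\kappa(W)} \qquad \text{as } t \to 1^-.$$
Since $F \neq 0$, this forces $d \ge 0$, and the Tauberian theorem gives the partial sums. If $d=0$ they converge, so $F$ is bounded. Assume from now on that $d \ge 1$, and put $\delta=\delta(W)$.

We construct bounded complexes $W^{(0)}=W,W^{(1)},\dots,W^{(\delta)}$ in successive measured categories, with $h_{W^{(j)}}=h_W/\varphi^j$ away from $t=1$. For $j<\delta$, Lemma \ref{continuity}(b) gives $h_{W^{(j)}}(1)=0$. We choose a null sequence, and take for $W^{(j+1)}$ a bounded complex quasi-isomorphic to $(W^{(j)})^+$. Put $Y^{(j)}=F \otimes W^{(j)}$, so that $Y^{(j+1)}$ is quasi-isomorphic to $(Y^{(j)})^+$.

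For $j \le \delta(Y)$, we arrange in addition that $Y^{(j)}$ has bounded nonzero homology, with density $h_Y/\varphi^j$ away from $t=1$. Indeed, if this holds for some $j<\delta(Y)$, then $h_{Y^{(j)}}(1)=0$. We then choose the sequence to be null for both $W^{(j)}$ and $Y^{(j)}$, and apply Proposition \ref{division} to each. For the remaining $d$ steps, \eqref{sums} gives
\begin{equation}\label{growth}
\lambda_n \left( Y^{(\delta(Y)+u)} \right) = O(n^{u-1}) \qquad \text{for } 1 \le u \le d.
\end{equation}

For the upper bound, let $V$ be a shift of $W^{(\delta)}$ concentrated in the degrees $0,\dots,w$. Then $h_V(1)=\kappa(W)>0$ and $\lambda_n(F \otimes V)=O(n^{d-1})$. Fix $n \ge 1$, and put
$$S_m = \sum_{i=n-m}^{n+m} \beta_i, \qquad E_m = \sum_{i=n-m}^{n+m+w} \lambda_i(F \otimes V).$$
For $m \ge 1$, Lemma \ref{continuity}(a) gives $h_V(1)S_m \le E_m+|V|(S_m-S_{m-1})$. Thus
$$S_{m-1} \le \rho S_m + E_m/|V|, \qquad \text{where } 0 \le \rho = 1-h_V(1)/|V|<1.$$
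Since $F$ is subexponential, $\rho^mS_m$ tends to zero as $m \to \infty$. Moreover, $E_m \le Cm^dn^{d-1}$ for a constant $C$ independent of $m$ and $n$. Iterating the inequality, we obtain
$$\beta_n = S_0 \le \frac{1}{|V|} \sum_{m \ge 1} \rho^{m-1}E_m = O(n^{d-1}).$$

For the lower bound, let $U$ be a shift of $W^{(\delta-1)}$ concentrated in nonnegative degrees. Then $h_U(t)/(1-t) \to \kappa(W)$ as $t \to 1^-$. For $t<1$, Lemmas \ref{product} and \ref{truncation}, applied to $F_{\ge n}$, give
\begin{equation}\label{lower}
h_U(t) \sum_{j \ge 0} \beta_{n+j}t^j \le \sum_{j \ge 0} \lambda_{n+j}(F \otimes U)t^j + |U|\beta_n.
\end{equation}
Fix $0<\varepsilon \le 1$, and put $t=\exp(-1/(\varepsilon n))$. For large $n$, the formula for the partial sums gives $\sum_{0 \le j \le \varepsilon n}\beta_{n+j} \ge \gamma \varepsilon n^d/2$. In this range of $j$ we have $t^j \ge 1/3$, and also $h_U(t) \ge \kappa(W)/(2\varepsilon n)$ for large $n$. The left side of \eqref{lower} is therefore eventually at least $\kappa(W)\gamma n^{d-1}/12$.

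If $d=1$, then the sum on the right vanishes for large $n$. If $d \ge 2$, then by \eqref{growth} it is eventually at most
$$C'n^{d-2} \sum_{j \ge 0} \left( 1+\frac{j}{\varepsilon n} \right)^{d-2} \exp \left( -\frac{j}{\varepsilon n} \right) \le C''\varepsilon n^{d-1},$$
with constants independent of $\varepsilon$. Choosing $\varepsilon$ small enough, we see that $\beta_n$ is eventually bounded below by a positive multiple of $n^{d-1}$.
\end{proof}

The main result follows by applying this proposition to each end of an acyclic complex.

\begin{theorem}\label{main}
Let $A$ be a commutative Noetherian local ring of codepth $c$, and $T$ a nonzero minimal acyclic complex of finitely generated free $A$-modules. Suppose that
$$\limsup_{|i| \to \infty} (\rank T_i)^{1/|i|} \le 1.$$
Then there are an integer $d$ with $1 \le d \le c$, and a real number $\gamma>0$, such that
$$\rank T_n \asymp n^{d-1} \asymp \rank T_{-n} \qquad \text{and} \qquad \sum_{i=0}^n \rank T_i \sim \gamma n^d \sim \sum_{i=0}^n \rank T_{-i}.$$
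\end{theorem}

\begin{proof}
The assertions are unaffected by shifting $T$, so we may assume that $T_0 \neq 0$. Then $M=\Coker \partial_1$ is nonzero, by minimality. The complexes $T_{\ge 0}$ and $\Sigma T_{<0}$ are both quasi-isomorphic to $M$; in particular, both are nonzero. In the derived category of $A$ we therefore have
$$T_{\ge 0} \otimes K(A) \cong K(M) \cong \Sigma T_{<0} \otimes K(A).$$
Proposition \ref{oneend}, with $W=K(A)$, applies to both $T_{\ge 0}$ and $T_{<0}$. In both cases it gives the numbers
\begin{equation}\label{formula}
d = \delta(K(A))-\delta(K(M)), \qquad \gamma = \frac{\kappa(K(M))}{d!\,\kappa(K(A))}.
\end{equation}
If $d$ were zero, then $T$ would be bounded, which is impossible for a nonzero minimal acyclic complex. Finally, $d \le c$ by \eqref{codepth}.
\end{proof}

The example in \cite{JorgensenSega} shows that the hypothesis is needed at both ends, even over a Gorenstein ring.

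Recall that a module is \emph{totally reflexive} if it is the cokernel of $\partial_1$ in a totally acyclic complex of finitely generated projective modules, called a \emph{complete resolution} of the module. The following corollary removes both the finite generation of cohomology and the compatibility with dualization from the main result of \cite{BerghJorgensen}.

\begin{corollary}
Let $M$ be a totally reflexive $A$-module. If the minimal free resolutions of $M$ and $M^*$ are subexponential, then $\cx M=\cx M^*$.
\end{corollary}

\begin{proof}
We may assume that $M$ is nonzero, without nonzero free summands. Splicing the minimal resolution of $M$ with the dual of that of $M^*$ gives a minimal acyclic complex, and Theorem \ref{main} applies.
\end{proof}

The next result compares the free and the injective resolution of an arbitrary finitely generated module.

\begin{theorem}\label{bass}
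Let $M$ be a nonzero finitely generated $A$-module, and suppose that $\limsup \beta_n(M)^{1/n} \le 1$ and $\limsup \mu^n(M)^{1/n} \le 1$. Then $\cx M=\px M \le c$, and
$$\sum_{i=0}^n \beta_i(M) \sim \sum_{i=0}^n \mu^i(M).$$
\end{theorem}

\begin{proof}
Apply Proposition \ref{oneend} to the minimal free resolution of $M$, with $W=K(A)$. This gives $\cx M=d \le c$ and $\sum_{i \le n}\beta_i(M) \sim \gamma n^d$, where $d$ and $\gamma$ are as in \eqref{formula}.

Let $G$ be a minimal free resolution of the complex $K(M)^\vee$. Matlis duality and the isomorphism $\RHom_A(k,M \otimes K) \cong \RHom_A(k,M) \otimes K$ give
$$\beta_i(G) = \dim_k \Ext_A^i(k,M \otimes K) = \sum_{j=0}^e \binom{e}{j} \mu^{i+j}(M).$$
Thus $G$ is subexponential. In the derived category, the complex $Y=G \otimes K(A)$ is isomorphic to $K \otimes K(M)^\vee$. By Lemma \ref{product} and Corollary \ref{duality}, we have $\delta(Y)=\delta(K(M))$ and $\kappa(Y)=2^e\kappa(K(M))$. Proposition \ref{oneend} now gives $\sum_{i \le n}\beta_i(G) \sim 2^e\gamma n^d$ and $\beta_n(G)=O(n^{d-1})$. Since
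$$\sum_{i \le n-e} \beta_i(G) \le 2^e \sum_{i \le n} \mu^i(M) \le \sum_{i \le n} \beta_i(G)$$
and $\mu^n(M) \le \beta_n(G)$, it follows that $\sum_{i \le n}\mu^i(M) \sim \gamma n^d$ and $\px M=d$.
\end{proof}

The symmetry also restricts the vanishing of cohomology. For complete intersections, the following inequality is due to Avramov and Buchweitz \cite{AvramovBuchweitz}.

\begin{proposition}
Let $M$ and $N$ be nonzero finitely generated $A$-modules with subexponential minimal free resolutions. If $\Ext_A^n(M,N)=0$ for $n \gg 0$, then $\cx M+\cx N \le c$.
\end{proposition}

\begin{proof}
Let $F$ be the minimal free resolution of $M$. Then $F^* \otimes K(N)$ is quasi-isomorphic to $\Hom_A(F,N) \otimes K$, so it has bounded homology. Proposition \ref{oneend}, applied to $F^*$, gives $\cx M \le \delta(K(N))$. Applied to the resolution of $N$, it gives $\cx N=\delta(K(A))-\delta(K(N))$. Now use \eqref{codepth}.
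\end{proof}

We turn to the defect categories of \cite[Section 4]{BJO}. There, the complexity of a minimal totally acyclic complex $T$ is that of the sequence $\rank (T_n \oplus T_{-n})$. Let $\mathcal C_d$ be the category of totally acyclic complexes homotopy equivalent to a minimal one of complexity at most $d$. The defect category $\D^{\rm b}_{\mathcal C_d}(A)$ is the quotient of the singularity category by the image of $\mathcal C_d$.

\begin{theorem}\label{defect}
Let $A$ be a commutative Noetherian local ring of codepth $c \ge 1$.

(1) Every subexponential minimal totally acyclic complex belongs to $\mathcal C_c$, and its complexity can be read off from either end. In particular, the categories $\D^{\rm b}_{\mathcal C_d}(A)$ coincide for all $d \ge c$.

(2) The inclusion $\mathcal C_{c-1} \subseteq \mathcal C_c$ is strict if and only if $A$ is a complete intersection.
\end{theorem}

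\begin{proof}
Part (1) is contained in Theorem \ref{main}. Over a complete intersection, every module has complexity at most $c$, and $\cx k=c$ (cf.\ \cite[Remark 8.1.1.2]{Avramov}). The complete resolution of a high syzygy of $k$ then shows that the inclusion is strict.

Conversely, suppose that the inclusion is strict. Then $\delta(K(A))=c$, by \eqref{formula} and \eqref{codepth}. Starting from $K(A)$, apply Proposition \ref{division} $c$ times. By Lemma \ref{index}, the result is a bounded complex $V$ of index one. Let $F$ be the minimal free resolution of $k$. Since $F \otimes K(A)$ has bounded homology, \eqref{sums} gives $\lambda_n(F \otimes V)=O(n^{c-1})$.

The connecting maps $\Sigma^iF_i \to \Sigma F_{<i}$ are minimal, so they vanish in homology after tensoring with $V$. Therefore
$$\lambda_n(F \otimes V) = \sum_i \beta_i(F)\lambda_{n-i}(V).$$
As $V$ is not acyclic, $k$ has finite complexity. This property characterizes complete intersections, by Gulliksen \cite[Theorem 2.3]{Gulliksen}.
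\end{proof}

The ranks of a minimal complex are the dimensions of its homology with coefficients in $k$. Our method does not decide what happens for other coefficients.

\begin{question}
Let $T$ be as in Theorem \ref{main}, and $N$ a module of finite length. Do the lengths of $\Ho_n(T \otimes N)$ and of $\Ho_{-n}(T \otimes N)$ have the same complexity?
\end{question}

\section{Artin algebras}\label{algebras}

The proofs above rest on the tensor product of free complexes. We end by showing that without commutativity, there is no relation between the degrees of the two ends.

The construction starts from a module of Schulz \cite{Schulz}, and applies a spherical twist in the sense of Seidel and Thomas \cite{SeidelThomas} to only one end of a complex. We associate the passage from Schulz's module to tensor powers of a simple module with the counterexample to the Auslander--Reiten conjecture in \cite{OpenAI}; no result from that paper is used.

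In this section $k$ is a field, $D=\Hom_k(-,k)$, and modules are finite dimensional right modules. Let $B$ be a finite dimensional algebra, put $(-)^*=\Hom_B(-,B)$, and let $\K$ be the homotopy category of $B$-modules. For a totally reflexive module $N$ with complete resolution $T$, and a bounded complex $Y$, put
$$\TExt^i_B(N,Y) = \Ho^i \left( \Hom_B(T,Y) \right).$$
This is a cohomological functor of $Y$ on the bounded derived category, and it vanishes on bounded complexes of projective modules and of injective modules. If $N'$ is totally reflexive with complete resolution $T'$, then
$$\TExt^i_B(N,N') \cong \Hom_{\K}(T,\Sigma^iT') \cong \sHom_B(\Omega^iN,N'),$$
where $\sHom$ denotes homomorphisms modulo those factoring through a projective module (cf.\ \cite{Buchweitz}).

Let $M$ be totally reflexive with complete resolution $U$. Suppose that for some $n \ge 1$,
\begin{equation}\label{sphere}
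\TExt^i_B(M,M) \cong k \ \text{ for } i=0,n, \qquad \TExt^i_B(M,M)=0 \ \text{ otherwise}.
\end{equation}
Consider the complex
$$X \colon \quad \cdots \to U_2 \to U_1 \to U_0 \to M \to 0,$$
with $M$ in degree $-1$. Let $\iota \colon X \to U$ be the chain map which is the identity in nonnegative degrees, and the inclusion $M \to U_{-1}$ in degree $-1$.

\begin{lemma}\label{twist}
With this notation, the following hold.
\begin{enumerate}
\item[(a)] The homology of $\Hom_B(B \oplus M,X)$ is one dimensional, spanned by the identity of $M$. The cohomology of $\Hom_B(X,B \oplus M)$ is $\Ext_B^n(M,M)$, placed in degree $n$.
\item[(b)] Let $T$ be a totally acyclic complex of projective $B$-modules. Suppose that $\bigoplus_u \Hom_{\K}(\Sigma^uU,T)$ has a finite basis of maps $f_j \colon \Sigma^{u_j}U \to T$, and that for every $u$ the composition pairing
$$\Hom_{\K}(T,\Sigma^{u+n}U) \times \Hom_{\K}(\Sigma^uU,T) \to \Hom_{\K}(\Sigma^uU,\Sigma^{u+n}U) \cong k$$
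is perfect. Let $Z$ be the mapping cone of
$$g = (f_j \circ \Sigma^{u_j}\iota)_j \colon \bigoplus_j \Sigma^{u_j}X \to T.$$
Then $\Hom_B(B \oplus M,Z)$ is a totally acyclic complex of projective modules over $\End_B(B \oplus M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Both $X$ and $X^*$ are acyclic. For $i \ge -1$ we have $\Ho_i(\Hom_B(M,X)) \cong \sHom_B(M,\Omega^{i+1}M)$. The cohomology of $\Hom_B(X,M)$ is $\Ext^i_B(M,M)$ in degree $i \ge 1$, and zero elsewhere. Now use \eqref{sphere}.

(b) Put $E=\End_B(B \oplus M)$. The terms of $\Hom_B(B \oplus M,Z)$ are projective $E$-modules, and its $E$-dual is $\Hom_B(Z,B \oplus M)$. Since $Z$ and $Z^*$ are acyclic, it suffices to show that $\Hom_B(M,g)$ and $\Hom_B(g,M)$ are quasi-isomorphisms.

The space $\Ho_{u-1}(\Hom_B(M,T))$ consists of the stable homomorphisms from $M$ to the cycles of $T$ in degree $u-1$. Restriction to $M \subseteq U_{-1}$ therefore identifies it with $\Hom_{\K}(\Sigma^uU,T)$. By (a), the map $\Hom_B(M,g)$ sends a basis of the homology of its source to the basis $(f_j)$.

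In degree $u+n$, the cohomology of $\Hom_B(T,M)$ is $\Hom_{\K}(T,\Sigma^{u+n}U)$. By (a), that of $\Hom_B(\Sigma^{u_j}X,M)$ vanishes unless $u_j=u$, and in this case $\iota$ identifies it with $\Hom_{\K}(\Sigma^uU,\Sigma^{u+n}U)$. Thus $\Hom_B(g,M)$ induces the map $\psi \mapsto (\psi \circ f_j)_{u_j=u}$. This map is bijective, since the pairing is perfect.
\end{proof}

A complex of projective modules is \emph{minimal} if its differentials have image in the radical. Every complex of finitely generated projective modules is the direct sum of a minimal and a contractible one.

\begin{theorem}\label{artin}
Let $k$ be a field containing a nonzero element which is not a root of unity, and let $a,b \ge 1$ be integers. Then there are a finite dimensional symmetric $k$-algebra, and a minimal totally acyclic complex $G$ of finitely generated projective modules over it, such that
$$\dim_k G_i \asymp i^{a-1} \qquad \text{and} \qquad \dim_k G_{-i} \asymp i^{b-1}$$
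as $i \to \infty$.
\end{theorem}

\begin{proof}
It suffices to find such a complex $G$ over some finite dimensional algebra $E$. Indeed, the trivial extension $\Lambda=E \ltimes DE$ is symmetric, and $G \otimes_E \Lambda$ is minimal, with the same growth. As a complex of $E$-modules it is $G \oplus D(G^*)$, so it is acyclic, and hence totally acyclic. By dualizing, we may also assume that $a \ge b$.

We first construct an auxiliary algebra $C$. Let $q \in k$ be nonzero and not a root of unity, and put
$$Q = k \langle x,y \rangle/(x^2,\,y^2,\,yx+qxy), \qquad v_i=x+q^iy \quad (i \in \mathbb Z).$$
Then $v_iv_{i+1}=0$, and multiplication by $v_i$, on either side, has rank two on the four dimensional algebra $Q$. The complex with $Q$ in every degree, and $\partial_{i+1}$ given by left multiplication by $v_i$, is therefore a complete resolution of $J=Q/v_0Q$. The module $J$ has basis $1,y$, and right multiplication by $v_i$ sends $1$ to $(q^i-1)y$ and $y$ to zero. Hence $J$ satisfies \eqref{sphere} with $n=1$. By duality, so does $J^*$ over the opposite algebra.

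Let $C=\End_Q(Q \oplus J)$, and let $S$ be the one dimensional $C$-module $\sHom_Q(Q \oplus J,J)$. By Lemma \ref{twist}(a), it has a minimal projective resolution $P$ with $P_0=\Hom_Q(Q \oplus J,J)$, and $P_i=\Hom_Q(Q \oplus J,Q)$ for $i \ge 1$. Since $\Hom_C(P_i,S)=0$ for $i \ge 1$, the same lemma gives
\begin{equation}\label{simple}
\RHom_C(S,S) \cong k, \qquad S \otimes^{\mathbf L}_C DS \cong k, \qquad \RHom_C(S,C) \cong \Sigma^{-2}DS.
\end{equation}
Here the second isomorphism is dual to the first. For the third, note that $DS$ is the only one dimensional left $C$-module annihilated by the idempotent corresponding to $Q$.

The same argument applies to $J^*$. Thus $\Sigma^{-2}DS$ has an infinite minimal projective resolution $R$ with indecomposable terms, and the homology of $R^*$ is $S$, in degree zero. Choose a quasi-isomorphism $R \to P^*$. Its dual $P \to R^*$ is not nullhomotopic, so it is nonzero on $\Ho_0$. It is therefore also a quasi-isomorphism.

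Next, we take tensor powers over $k$. Put $B=C^{\otimes a}$, and for $1 \le j \le a$ put
$$Y_j = S^{\otimes j} \otimes_k C^{\otimes (a-j)}, \quad P^{(j)} = P^{\otimes j} \otimes_k C^{\otimes (a-j)}, \quad R^{(j)} = R^{\otimes j} \otimes_k C^{\otimes (a-j)}.$$
The induced map $P^{(j)} \to (R^{(j)})^*$ and its dual are quasi-isomorphisms. Its desuspended cone $T^{(j)}$ is therefore totally acyclic, and there is a degreewise split exact sequence
\begin{equation}\label{splice}
0 \to \Sigma^{-1}(R^{(j)})^* \to T^{(j)} \to P^{(j)} \to 0.
\end{equation}
The complex $T^{(j)}$ is minimal outside finitely many degrees, and $\dim_k T^{(j)}_i \asymp |i|^{j-1}$ at both ends. This settles the case $a=b$, so assume that $a>b$.

Let $M_j$ be the cokernel of $\partial_1$ in $T^{(j)}$. Since $T^{(j)}$ and $P^{(j)}$ agree in high degrees, $M_j$ and $Y_j$ have a common syzygy in the same degree. In particular, they are isomorphic in the singularity category. Put $U=T^{(a)}$ and $M=M_a$. Applying $\Hom_B(-,Y_j)$ to the sequence \eqref{splice} for $U$ gives
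$$0 \to \Hom_B(P^{(a)},Y_j) \to \Hom_B(U,Y_j) \to \Sigma \left( Y_j \otimes_B R^{(a)} \right) \to 0.$$
By \eqref{simple}, the outer terms have one dimensional cohomology, in the degrees $2(a-j)$ and $2a-1$, respectively. Since $j \ge 1$, the connecting map is zero. Consequently, $\TExt^i_B(M,M_j)$ is one dimensional for $i=2(a-j)$ and $i=2a-1$, and zero otherwise. In particular, $M$ satisfies \eqref{sphere} with $n=2a-1$, and $\bigoplus_u \Hom_{\K}(\Sigma^uU,T^{(b)})$ is two dimensional.

We now check that the pairing in Lemma \ref{twist}(b) is perfect. For a totally reflexive $B$-module $N$, there are isomorphisms
\begin{align*}
D\sHom_B(M,N) &\cong \Ext^1_B(N,D\operatorname{Tr}M) \cong \TExt^{-1}_B(N,M \otimes_B DB)\\
&\cong \TExt^{-1}_B(N,Y_a \otimes^{\mathbf L}_B DB) \cong \TExt^{2a-1}_B(N,M),
\end{align*}
natural in $N$. The first is the Auslander--Reiten formula (cf.\ \cite[Theorem IV.2.13]{ASS}). The second holds because $D\operatorname{Tr}M$ and $M \otimes_B DB$ are the kernel and the cokernel of a map between injective modules. For the third, note that $M \otimes_B DB \cong M \otimes^{\mathbf L}_B DB$, that $M$ and $Y_a$ have a common syzygy, and that $- \otimes_B DB$ takes projective modules to injective ones. The fourth follows from
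$$Y_a \otimes^{\mathbf L}_B DB \cong D\RHom_B(Y_a,B) \cong \Sigma^{2a}Y_a.$$
By Yoneda's lemma, the resulting duality is given by composition, followed by a linear form on $\TExt^n_B(M,M)$. Taking for $N$ the cokernels of the differentials of $T^{(b)}$, we see that the pairing is perfect for $T=T^{(b)}$.

Put $E=\End_B(B \oplus M)$ and $H=\Hom_B(B \oplus M,-)$. Lemma \ref{twist}(b) gives a totally acyclic complex $HZ$ of projective $E$-modules, and a triangle
$$\Sigma^{u_1}HX \oplus \Sigma^{u_2}HX \to HT \to HZ \to \Sigma \left( \Sigma^{u_1}HX \oplus \Sigma^{u_2}HX \right).$$
For a complex $F$ of projective $E$-modules, put $m_i(F)=\dim_k \Ho_i(F \otimes_E E/\rad E)$. Up to factors bounded above and below by positive constants, this is the dimension of the $i$th term of the minimal part of $F$.

Outside finitely many degrees, the differentials of $T$ and $X$ are radical morphisms between projective $B$-modules, and $H$ takes these to radical morphisms. Hence $m_i(HT) \asymp |i|^{b-1}$ at both ends, while $m_i(HX) \asymp i^{a-1}$ as $i \to \infty$, and $m_i(HX)=0$ for $i<-1$. The triangle now gives $m_i(HZ)=m_i(HT)$ for $i \ll 0$, and
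$$\left| m_i(HZ)-m_{i-1-u_1}(HX)-m_{i-1-u_2}(HX) \right| \le m_i(HT)+m_{i-1}(HT)$$
for all $i$. Since $a>b$, the minimal part $G$ of $HZ$ has the required growth.
\end{proof}

\end{document}
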